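\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sI}{\mathscr I}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}

\title{How much of a thin random interlacement does a random walk see?}
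\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\sI(u)$ be the random interlacement on $\ZZ^d$, $d\ge3$, and let $D_N$ be the blow-up of a compact set. Bouchot located the window of intensities in which $\cp(\sI(u_N)\cap D_N)/\cp(D_N)$ passes from $0$ to $1$, and conjectured that the ratio has a limit law there. We identify this limit. It is a deterministic scattering length for $d\ge4$, and the capacity of a Brownian interlacement for $d=3$. For smooth sets we go on to treat the whole range of intensities. We find the leading asymptotics of the mean and the variance whenever $N^{2-d}\ll u_N\ll1$, and show that for bounded $u_N$ the fluctuations are Gaussian if and only if $u_NN^{d-2}\to\infty$. We also determine the transition, critical window included, for a random walk confined to a Lipschitz domain.
\end{abstract}

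\section{Introduction}

Let $S$ be the simple random walk on $\ZZ^d$, $d\geq3$, with law $\bP_x$ when started at $x$. We write $\cR[m,n]=\{S_m,\dots,S_n\}$ and $\cR_n=\cR[0,n]$, rounding times down when necessary. For a finite set $K$, let $H_K$ and $\widetilde H_K$ be the first times $n\ge0$ and $n\ge1$ at which $S_n\in K$. The equilibrium measure of $K$ is $e_K(x)=\ind_K(x)\bP_x(\widetilde H_K=\infty)$, and its total mass is the capacity $\cp(K)$. Sznitman's random interlacement \cite{Szn10} is the trace $\sI(u)$ of a Poisson cloud of doubly infinite walks. Its law is determined by
\[
\PP(\sI(u)\cap K=\varnothing)=e^{-u\cp(K)}.
\]

\subsection{The question and the main results}

For $D\subset\RR^d$ compact, put $D_N=(ND)\cap\ZZ^d$. Given positive numbers $u_N$, we study
\[
F_N=\cp(\sI(u_N)\cap D_N),\qquad \varsigma_N=F_N/\cp(D_N).
\]
The ratio $\varsigma_N$ is the probability that a walk arriving in $D_N$ from infinity meets the interlacement there. For $r\ge2$, set
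\[
\Theta_r=r\quad(d=3),\qquad \Theta_r=r^2/\log r\quad(d=4),\qquad \Theta_r=r^2\quad(d\ge5).
\]
Bouchot \cite[Theorem 1.1]{Bou25} proved that $\varsigma_N\to0$ if $u_N\Theta_N\to0$, that $\varsigma_N\to1$ if $u_N\Theta_N\to\infty$, and that in between $\EE\varsigma_N$ stays away from $0$ and $1$. He conjectured that when $u_N\Theta_N\to a\in(0,\infty)$, the ratio converges in law to a variable with values in $(0,1)$.

We need some continuum notation. Let $W$ be Brownian motion with generator $\frac1{2d}\Delta$, the scaling limit of $S$. Let $G$ be its Green function, $\cE(m)=\iint G(x-y)\,m(dx)m(dy)$ the energy, $\Cp$ the associated capacity, and $e_D$ the equilibrium measure of $D$. For $V\ge0$ bounded with compact support, define
\[
\psi_V(x)=\bE_x\Big[e^{-\int_0^\infty V(W_t)dt}\Big]=1-G(V\psi_V)(x),\qquad \Gamma(V)=\int V\psi_V .
\]
The number $\Gamma(V)$ is the scattering length of $V$ \cite{KL}. Let $\mathcal N_b$ be Poisson with mean $b\Cp(D)$, and let $W^1,W^2,\dots$ be independent Brownian motions with initial law $e_D/\Cp(D)$. Then $\mathscr W_b=D\cap\bigcup_{i\le\mathcal N_b}W^i[0,\infty)$ is the trace in $D$ of a Brownian interlacement \cite{Szn13}. Finally, set $\gamma=\pi^2/16$ if $d=4$, and $\gamma=\lim_n\cp(\cR_n)/n>0$ if $d\ge5$.

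We call a compact set $D$ \emph{admissible} if $\Cp(D)=\Cp(\Int D)>0$, if $\partial D$ is Lebesgue-null, and, when $d=3$, if $\partial D$ has finite Hausdorff measure $\mathcal H^2$. Closures of bounded Lipschitz domains are admissible.

\begin{theorem}\label{th:window}
Let $D$ be admissible and let $u_N\Theta_N\to a\in(0,\infty)$.
\begin{enumerate}
\item[(i)] If $d\ge4$, then $\varsigma_N\to\Gamma(\gamma a\ind_D)/\Cp(D)\in(0,1)$ in $L^2$.
\item[(ii)] If $d=3$, then $\varsigma_N$ converges in law to $X_a=\Cp(\mathscr W_a)/\Cp(D)$. Moreover $X_a<1$ almost surely, and $\PP(X_a=0)=e^{-a\Cp(D)}$.
\end{enumerate}
\end{theorem}

\begin{remark}
So for admissible sets the conjecture holds, except that the limit has an atom at $0$ when $d=3$. The first condition in admissibility is the regularity assumption of \cite{Bou25}. It does not suffice alone: the Appendix gives, for $d\ge4$, a regular compact set for which $\varsigma_N$ has no limit.
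\end{remark}

\begin{remark}
For the unit ball, put $k=\sqrt{2d\gamma a}$. The function $\psi_{\gamma a\ind_D}$ is a multiple of $|x|^{1-d/2}I_{d/2-1}(k|x|)$ inside the ball, where $I_\alpha$ is the modified Bessel function. Outside it equals $1-\varsigma|x|^{2-d}$, where $\varsigma$ is the limit in (i). Matching logarithmic derivatives gives $\varsigma=I_{d/2}(k)/I_{d/2-2}(k)$. In dimension four this is $I_2(\pi\sqrt{a/2})/I_0(\pi\sqrt{a/2})$.
\end{remark}

Above the window, a walk penetrates $D_N$ only to a depth of order
\[
\ell(u)=\inf\{r\ge2:\ u\Theta_r\ge1\}.
\]
As $u\to0$, this is equivalent to $1/u$ for $d=3$, to $\sqrt{\log(1/u)/(2u)}$ for $d=4$, and to $u^{-1/2}$ for $d\ge5$. Call $D$ \emph{smooth} if it is the closure of a nonempty bounded open set with $C^\infty$ boundary. In that case let $h(x)=\bP_x(W\text{ never hits }D)$, and let $|\nabla h|$ denote its exterior normal derivative on $\partial D$. Set
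\[
\zeta=\tfrac12,\quad \beta=(2d\gamma)^{-1/2}\quad(d\ge4),\qquad
\zeta=1,\quad \beta=\sum_{j\ge1}\bE_0\big[e^{-\Cp(W[0,\hat\sigma_j]\cap\mathbb H)}\big]\quad(d=3).
\]
Here $\mathbb H=\{x_1\ge0\}$, and $\hat\sigma_j$ is the time at which the first coordinate of $W$ completes its $j$-th passage from $0$ to $-1$. We will see that the series converges.

\begin{theorem}\label{th:range}
Let $D$ be admissible and $(u_N)$ bounded.
\begin{enumerate}
\item[(a)] \emph{Few trajectories.} If $u_NN^{d-2}\to b\in[0,\infty)$, then $F_N/\Theta_N$ converges in law. The limit is $\Cp(\mathscr W_b)$ for $d=3$, and $\gamma\sum_{i\le\mathcal N_b}\int_0^\infty\ind_D(W^i_t)\,dt$ for $d\ge4$.
\item[(b)] \emph{Bulk regime.} If $d\ge4$, $u_NN^{d-2}\to\infty$ and $u_N\Theta_N\to a\in[0,\infty)$, then, with $\psi=\psi_{\gamma a\ind_D}$,
\[
\EE F_N\sim\gamma u_N\Theta_NN^{d-2}\int_D\psi,\qquad
\Var F_N\sim2\gamma^2u_N\Theta_N^2N^{d-2}\,\cE(\psi^2\ind_D\,dx).
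\]
\item[(c)] \emph{Boundary regime.} Let $D$ be smooth, $u_N\Theta_N\to\infty$ and $\ell=\ell(u_N)$. If $u_N\to0$, then
\[
\cp(D_N)-\EE F_N\sim\beta\ell N^{d-3}\int|\nabla h|\,de_D,\qquad
\Var F_N\sim\frac{2\zeta^2\beta^2\ell^2N^{d-4}}{u_N}\,\cE(|\nabla h|\,e_D).
\]
If $\inf u_N>0$, these two quantities are of exact order $N^{d-3}$ and $N^{d-4}$.
\end{enumerate}
In (b) and (c), $(F_N-\EE F_N)/\sqrt{\Var F_N}$ converges in law to a standard Gaussian. For smooth $D$ and bounded $(u_N)$, this central limit theorem holds if and only if $u_NN^{d-2}\to\infty$.
\end{theorem}

\begin{remark}
For the unit ball and $u_N\to0$, part (c) gives $\frac N\ell(1-\varsigma_N)\to(d-2)\beta$ in $L^2$. From far away, the interlacement thus looks like a solid ball of radius $N-\beta\ell$. We do not identify the constants in (c) for a fixed intensity, where lattice effects at the boundary should matter.
\end{remark}

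\paragraph*{About the confined random walk.}
Let $\Omega\ni0$ be a bounded connected Lipschitz domain and $D=\overline\Omega$. Let $\varphi>0$ be the principal Dirichlet eigenfunction of $\Omega$, with $\int\varphi^2=1$, extended by zero. For integers $t_N$, write $\bQ=\bP_0(\,\cdot\mid\cR_{t_N}\subset D_N)$ and $\varsigma^{\rm RW}_N=\cp(\cR_{t_N})/\cp(D_N)$.

\begin{theorem}\label{th:walk}
Let $d\ge3$ and $t_N\Theta_N/N^d\to a\in[0,\infty]$. The following hold under $\bQ$.
\begin{enumerate}
\item[(i)] In probability, $\varsigma^{\rm RW}_N\to0$ if $a=0$, and $\varsigma^{\rm RW}_N\to1$ if $a=\infty$.
\item[(ii)] If $0<a<\infty$ and $d\ge4$, then $\varsigma^{\rm RW}_N\to\Gamma(\gamma a\varphi^2)/\Cp(D)$ in probability.
\item[(iii)] If $0<a<\infty$ and $d=3$, then $\varsigma^{\rm RW}_N$ converges in law to $\Cp(W[0,a])/\Cp(D)$ under $\bP_0(\,\cdot\mid W[0,a]\subset D)$.
\end{enumerate}
\end{theorem}

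Part (i) is proved in \cite{Bou25} for the ball. That paper remarks that it extends to other domains for $d\ge4$, and leaves general domains open for $d=3$.

\subsection{Some related works}

The closest work is \cite{Bou25}, from which we take the annealed formula \eqref{eq:mean} and the use of limit theorems for $\cp(\cR_n)$. At fixed intensity, Li and Zhuang \cite{LZ} found the large deviation rate for $\varsigma_N$ to be abnormally small. The confined walk is compared with tilted interlacements in \cite{Bou24}.

That many small obstacles act as a soft potential is the classical ``crushed ice'' phenomenon of Kac \cite{Kac} and Rauch and Taylor \cite{RT}. For independent small balls, Gaussian fluctuations were obtained by Figari, Orlandi and Teta \cite{FOT}. The trial measure of Section~\ref{sec:walkwindow} is a version of the point-charge approximation used in that literature. Our obstacles differ in having macroscopic diameter, and for $d=3$ they do not homogenize in the window. Estimate \eqref{eq:cross} below is a crude lower deviation bound for the capacity of a walk; see Pr\'evost \cite{Pre} for much finer ones.

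\section{Random interlacements: proof of Theorems~\ref{th:window} and~\ref{th:range}}

We write $u=u_N$. Constants $c,C$ may depend on $d$, $D$ and $\sup u_N$, but not on $N$. All arguments apply along subsequences of $N$.

\subsection{Preliminaries on capacities}

Standard random walk estimates are taken from \cite[Chapters 4 and 6]{LL}. The Green function satisfies $g(x)=G(x)+O(|x|^{-d})$, and $\bP_x(H_K<\infty)=ge_K(x)$. Write $\|m\|$ for the $\ell^1$ norm and $\langle\cdot,\cdot\rangle$ for the $\ell^2$ product. If $K\subset K'$, then $e_{K'}\le e_K$ on $K$. Hence
\begin{equation}\label{eq:sub}
e_{\bigcup K_i}\le\sum_ie_{K_i},\qquad e_K(Q)\le\cp(K\cap Q).
\end{equation}
A nonzero measure $m\geq0$ on $K$ has $\|m\|=\langle e_K,gm\rangle$. As $g$ is positive definite,
\begin{equation}\label{eq:var}
\cp(K)\ge\|m\|/\max gm,\qquad \cp(K)\ge2\|m\|-\langle m,gm\rangle.
\end{equation}

Fix a continuous $\omega:\RR_+\to[0,1]$ equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. For $\eta>0$ we split
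\[
g=g^<+g^>,\qquad g^>(x)=g(x)\,\omega(|x|/\eta N).
\]
Then $N^{d-2}g^>(N\cdot)$ converges uniformly to $G^>=G\,\omega(|\cdot|/\eta)$.

For compact $K\subset\RR^d$ one has (see \cite[Lemma 2.2]{BD}, and approximate by unions of cubes)
\begin{equation}\label{eq:blow}
\Cp(\Int K)\le\liminf_{r\to\infty} r^{2-d}\cp(K_r)\le\limsup_{r\to\infty} r^{2-d}\cp(K_r)\le\Cp(K).
\end{equation}
For admissible $D$, it follows that
\begin{equation}\label{eq:eq}
N^{2-d}\sum_xe_{D_N}(x)\delta_{x/N}\longrightarrow e_D\quad\text{weakly}.
\end{equation}
Indeed, any limit point is a measure on $D$ with mass $\Cp(D)$ and energy at most $\Cp(D)$, and $e_D$ is the only such measure.

The interlacement is the trace of a Poisson process with intensity $u\nu$, where $\nu$ is a measure on doubly infinite paths modulo time shift \cite{Szn10}. Under $\nu$, the paths meeting a finite set $K$ first enter it at $x$ with weight $e_K(x)$. Given $x$, the future has law $\bP_x$, and the reversed past independently has law $\bP_x(\,\cdot\mid\widetilde H_K=\infty)$. Thus $\cp(K)=\nu(w\text{ meets }K)$, and
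\[
\chi(K,K'):=\cp(K)+\cp(K')-\cp(K\cup K')=\nu(w\text{ meets both }K\text{ and }K').
\]

\begin{lemma}\label{lem:chi}
We have $\langle e_K,ge_{K'}\rangle\le\chi(K,K')\le2\langle e_K,ge_{K'}\rangle$. If $\dist(K,K')\ge r\ge1$, then
\[
2\langle e_K,ge_{K'}\rangle-\chi(K,K')\le Cr^{4-2d}\cp(K)\cp(K')\big(\cp(K)+\cp(K')\big).
\]
\end{lemma}

\begin{proof}
The event that $w$ visits $K'$ at or after its first visit to $K$ has measure $\langle e_K,ge_{K'}\rangle$. So does the event with the roles exchanged, and their union has measure $\chi(K,K')$. On their intersection, $w$ visits $K,K',K$ or $K',K,K'$ in this order. The first pattern has measure at most $\langle e_K,ge_{K'}\rangle\max_{K'}ge_K$, and the second is symmetric.
\end{proof}

Our only deep input is the following.

\begin{theorem}[\cite{JO} for $d\ge5$, \cite{ASS} for $d=4$, \cite{Cha} for $d=3$]\label{th:input}
Fix $t>0$ and let $r\to\infty$. If $d\ge4$, then $\cp(\cR_{tr^2})/\Theta_r\to\gamma t$ in probability and in mean. If $d=3$, then $\cp(\cR_{tr^2})/r$ converges in law under $\bP_0$ to $\Cp(W[0,t])$.
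\end{theorem}

We will use Kac's moment inequality. Let $\pi$ be a $\sigma$-finite measure on subsets of $\ZZ^d$, let $n\le\infty$, and put $Z=\pi(K:K\cap\cR_n\ne\varnothing)$. For integers $p\ge1$,
\begin{equation}\label{eq:kac}
\bE_x Z^p\le p!\,\big(\sup_y\bE_yZ\big)^p.
\end{equation}
To see this, expand $Z^p$ as an integral over $K_1,\dots,K_p$, order the hitting times, and apply the strong Markov property at each of them, starting from the next to last.

\begin{lemma}\label{lem:mom}
For $p\ge1$, $r\ge2$ and any ball $Q$ of radius $r$,
\[
\bE_0\cp(\cR_{r^2})^p\le C_p\Theta_r^p,\qquad \sup_x\bE_x\cp(\cR_\infty\cap Q)^p\le C_p\Theta_r^p.
\]
\end{lemma}

\begin{proof}
For $p=1$, the first bound follows from Theorem~\ref{th:input} if $d\ge4$, and from $\cp(K)\le C(1+\operatorname{diam}K)$ if $d=3$. For larger $p$, apply \eqref{eq:kac} with $\pi=\nu$. Next let $T_0=H_Q$, and let $T_{k+1}$ be the first visit to $Q$ from time $T_k+r^2$ on. Then $\bP_x(T_k<\infty)\le(1-c)^k$ and
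\begin{equation}\label{eq:cover}
\cp(\cR_\infty\cap Q)\le\sum_{k\ge0}\ind_{\{T_k<\infty\}}\cp(\cR[T_k,T_k+r^2]).
\end{equation}
Minkowski's inequality gives the second bound.
\end{proof}

The next lemma, proved in the Appendix, localizes Theorem~\ref{th:input}. Let $r\to\infty$ along a sequence. By Skorokhod's theorem, we may couple walks whose rescaled starting points converge in law so that $S_{\lfloor tr^2\rfloor}/r\to W_t$ locally uniformly, almost surely. Let $U\subset\RR^d$ be closed with Lebesgue-null boundary, and if $d=3$ assume that $\partial U$ has locally finite $\mathcal H^2$-measure. Let $U^{(r)}\subset\ZZ^d$ approximate $rU$ in the following sense: for large $r$, it contains the blow-up of any given compact subset of $\Int U$, and avoids that of any given compact subset of $U^c$.

\begin{lemma}\label{lem:inv}
Let $T_r$ be random times with $T_r/r^2\to T<\infty$ almost surely, and put $A_r=\cR_{T_r}\cap U^{(r)}$. The following limits hold in probability.
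\begin{enumerate}
\item[(i)] If $d\ge4$ and $f$ is bounded and continuous, $\Theta_r^{-1}\langle e_{A_r},f(\cdot/r)\rangle\to\gamma\int_0^T(f\ind_U)(W_t)\,dt$.
\item[(ii)] If $d=3$, $r^{-1}\cp(A_r)\to\Cp(W[0,T]\cap U)$, and likewise for the union of finitely many such traces. Moreover $\Cp(W[0,\infty)\cap\partial U)=0$ almost surely.
\end{enumerate}
If $U$ is compact and $U^{(r)}=U_r$, one may also take $T_r=T=\infty$.
\end{lemma}

\subsection{Main argument and key proposition}

For a trajectory $w$, or for the walk $S$, let $A$ denote its trace on $D_N$. We write $A'$ for the trace of a second trajectory $w'$. Since $F_N=\nu(w:A\cap\sI(u)\ne\varnothing)$,
\begin{equation}\label{eq:mean}
\cp(D_N)-\EE F_N=\sum_xe_{D_N}(x)\,v_1(x),\qquad\text{where } v_\theta(x):=\bE_x\big[e^{-\theta u\cp(A)}\big].
\end{equation}
The fluctuations are governed by the measures
\[
\rho_\theta(dw)=\ind_{\{A\ne\varnothing\}}e^{-\theta u\cp(A)}\nu(dw),\qquad\mu_\theta=\int e_A\,\rho_\theta(dw).
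\]
To treat both regimes at once, put $\ell=N$ in case (b) of Theorem~\ref{th:range} and $\ell=\ell(u)$ in case (c), and set
\[
\kappa=\Theta_\ell\,\ell/N.
\]
In both cases $u\Theta_\ell\le C$, $\Theta_\ell=o(N^{d-2})$ and $uN^{d-2}\to\infty$.

\begin{proposition}\label{prop:key}
The following hold in cases (b) and (c).
\begin{enumerate}
\item[(i)] For $\theta>0$, $z\in\ZZ^d$ and $r\ge1$, we have $\mu_\theta(B(z,r))\le C_\theta\,\kappa\,r^{d-1}/N$.
\item[(ii)] $\int\cp(A)^2\,d\rho_{1/2}\le C\Theta_\ell\,\kappa N^{d-2}$.
\item[(iii)] $\displaystyle\lim_{\delta\to0}\limsup_{N\to\infty}\,(\kappa N^{d-2})^{-2}\iint\cp(A)\cp(A')\ind_{\{\dist(A,A')\le\delta N\}}\,d\rho_{1/2}\,d\rho_{1/2}=0$.
\item[(iv)] $\|\mu_1\|\ge c\kappa N^{d-2}$. Moreover, $(\kappa N^{d-2})^{-1}\sum_x\mu_1(x)\delta_{x/N}$ converges weakly to $\mathfrak m=\gamma\psi^2\ind_D\,dx$ in case (b), and to $\mathfrak m=\zeta\beta|\nabla h|\,e_D$ in case (c) if $u\to0$.
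\end{enumerate}
\end{proposition}

We prove this proposition, together with the asymptotics of $\EE F_N$, in Sections~\ref{sec:bulk} and~\ref{sec:bdry}. First we deduce the variance asymptotics and the central limit theorem.

\paragraph*{Step 1: pairs of trajectories.}
Summing (i) over dyadic shells gives, for $\eta N\ge1$,
\begin{equation}\label{eq:pot}
\max g^<\mu_\theta\le C_\theta\eta\kappa,\qquad\max g\mu_\theta\le C_\theta\kappa,\qquad\|\mu_\theta\|\le C_\theta\kappa N^{d-2}.
\end{equation}
Write $\chi=\chi(A,A')$. We claim that
\begin{equation}\label{eq:pairs}
\iint\Big(2\langle e_A,ge_{A'}\rangle-\chi+\chi\min(1,u\chi)\Big)\,d\rho_{1/2}\,d\rho_{1/2}=o(\kappa^2N^{d-2}).
\end{equation}
On $\{\dist(A,A')\le\delta N\}$, bound the integrand by
\[
2\langle e_A,ge_{A'}\rangle\le2\langle e_A,g^<e_{A'}\rangle+C(\eta N)^{2-d}\cp(A)\cp(A').
\]
By \eqref{eq:pot} and (iii), these pairs contribute a fraction of $\kappa^2N^{d-2}$ that vanishes when $N\to\infty$, then $\delta\to0$, then $\eta\to0$. For the other pairs, Lemma~\ref{lem:chi} bounds the integrand by
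\[
C_\delta N^{4-2d}\cp(A)\cp(A')\big(\cp(A)+\cp(A')+u\cp(A)\cp(A')\big).
\]
By (ii) and \eqref{eq:pot}, this has integral at most $C_\delta\kappa^2\Theta_\ell(1+u\Theta_\ell)=o(\kappa^2N^{d-2})$. The claim follows.

\paragraph*{Step 2: linearization.}
Adding a trajectory $w$ to the cloud increases $F_N$ by
\[
\partial_wF_N=\int\ind_{\{w\text{ meets }A'\}}\ind_{\{A'\cap\sI(u)=\varnothing\}}\,\nu(dw').
\]
The expectation of this increment is $Y(w)=\rho_1(w':w\text{ meets }A')$. Let $Z_N=\sum_iY(w_i)$, the sum running over the cloud. The Poincar\'e inequality \cite[Theorem 18.7]{LP} states that $\Var H\le u\int\EE(\partial_wH)^2\,\nu(dw)$ for any square integrable functional $H$. Apply it to $F_N-Z_N$, expand the variance of $\partial_wF_N$ as a double integral, and integrate over $w$ first. This gives
\begin{align*}
\Var(F_N-Z_N)&\le u\int\Var(\partial_wF_N)\,\nu(dw)\\
&=u\iint\chi\,\big(e^{-u\cp(A\cup A')}-e^{-u\cp(A)-u\cp(A')}\big)\,d\nu\,d\nu.
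\end{align*}
The difference of exponentials equals $e^{-u\cp(A\cup A')}(1-e^{-u\chi})$, and $\cp(A\cup A')\ge\frac12(\cp(A)+\cp(A'))$. So \eqref{eq:pairs} yields
\[
\Var(F_N-Z_N)=o(u\kappa^2N^{d-2}).
\]
Since $\rho_1\le\rho_{1/2}$, it also yields
\[
\Var Z_N=u\int Y^2\,d\nu=u\iint\chi\,d\rho_1\,d\rho_1=2u\langle\mu_1,g\mu_1\rangle+o(u\kappa^2N^{d-2}).
\]
By (iv) and \eqref{eq:pot}, $\langle\mu_1,g\mu_1\rangle\asymp\kappa^2N^{d-2}$. Therefore $\Var F_N\sim\Var Z_N\asymp u\kappa^2N^{d-2}$. When $\mathfrak m$ is defined, splitting $g=g^<+g^>$ and using \eqref{eq:pot} gives
\[
\Var F_N\sim2u\kappa^2N^{d-2}\cE(\mathfrak m).
\]
These are the variances stated in Theorem~\ref{th:range}.

\paragraph*{Step 3: the Gaussian limit.}
The value $Y(w)$ depends only on the walk that follows the entrance of $w$ in $D_N$, and $\bE_yY=g\mu_1(y)\le C\kappa$. By \eqref{eq:kac}, $\int Y^3d\nu\le C\kappa^3N^{d-2}$. Hence
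\[
(\Var Z_N)^{-3/2}\,u\int Y^3d\nu\le C(uN^{d-2})^{-1/2}\longrightarrow0.
\]
This is Lyapunov's condition for the compound Poisson variable $Z_N$. So $Z_N$ is asymptotically Gaussian, and by Step 2 so is $F_N$.

For smooth $D$, any bounded sequence with $uN^{d-2}\to\infty$ has a subsequence covered by (b) or (c), so the central limit theorem holds. If instead $uN^{d-2}$ is bounded along a subsequence, then $\PP(F_N=0)=e^{-u\cp(D_N)}\ge c$ along it, which rules out a Gaussian limit. \qed

\subsection{Estimates in the bulk regime}\label{sec:bulk}

Here $d\ge4$, $\ell=N$ and $\kappa=\Theta_N$. Let $Q$ be a ball of radius $r\in[2,N]$. By \eqref{eq:sub} and Lemma~\ref{lem:mom},
\[
\mu_\theta(Q)\le\sum_xe_Q(x)\,\bE_x\cp(\cR_\infty\cap Q)\le Cr^{d-2}\Theta_r\le C\Theta_Nr^{d-1}/N.
\]
This gives (i), since $D_N$ is covered by boundedly many balls of radius $N$. Lemma~\ref{lem:mom} also gives (ii).

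Two independent Brownian motions started from distinct points do not meet when $d\geq4$ \cite[Chapter 9]{MP}, and $e_D$ has no atoms. So, by \eqref{eq:eq}, Donsker's theorem and transience, two independent walks with initial law $e_{D_N}/\cp(D_N)$ satisfy
\begin{equation}\label{eq:apart}
\lim_{\delta\to0}\limsup_{N\to\infty}\bP\big(\dist(A,A')\le\delta N\big)=0.
\end{equation}
The Cauchy--Schwarz inequality and Lemma~\ref{lem:mom} then give (iii).

Let $V=\gamma a\ind_D$, and let $G_V$ be the symmetric Green function of $W$ killed at rate $V$. We have $Ge_D=1$ almost everywhere on $D$, and $G_VV=1-\psi$. By the resolvent identity,
\[
G_Ve_D=Ge_D-G_V(VGe_D)=\psi\quad\text{almost everywhere on }D.
\]
Now use \eqref{eq:eq} and Lemma~\ref{lem:inv}, with uniform integrability from Lemma~\ref{lem:mom}. For bounded continuous $f$,
\begin{align*}
\frac{\langle\mu_1,f(\cdot/N)\rangle}{\Theta_NN^{d-2}}&\longrightarrow\gamma\int\bE_x\Big[e^{-\int_0^\infty V(W_s)ds}\int_0^\infty(f\ind_D)(W_t)\,dt\Big]e_D(dx)\\
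&=\gamma\int_Df\psi\,G_Ve_D=\gamma\int_Df\psi^2.
\end{align*}
This is (iv). With $T_D=\int_0^\infty\ind_D(W_t)\,dt$, formula \eqref{eq:mean} gives in the same way
\[
\frac{\EE F_N}{u\Theta_NN^{d-2}}\longrightarrow\int\bE_x\Big[\frac{1-e^{-a\gamma T_D}}a\Big]e_D(dx)=\gamma\int G(\psi\ind_D)\,de_D=\gamma\int_D\psi,
\]
where the fraction is read as $\gamma T_D$ if $a=0$. This proves Theorem~\ref{th:range}(b).

If $a>0$, we obtain $N^{2-d}\EE F_N\to\Gamma(V)=\int(1-\psi)\,de_D$ and $\Var\varsigma_N\asymp\Theta_N/N^{d-2}\to0$. Since $0<\psi<1$, Theorem~\ref{th:window}(i) follows. \qed

\subsection{Estimates in the boundary regime}\label{sec:bdry}

Now $D$ is smooth, $\ell=\ell(u)=o(N)$ and $1\le u\Theta_\ell\le C$. Let $s(y)$ be the signed distance from $y$ to $\partial(ND)$, positive inside, with positive and negative parts $s^\pm$. Let $M=\max_ns(S_n)$ be the greatest depth reached by the walk.

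For fixed $\delta>0$, all $r\ge1$ and all $y$ with $s(y)\ge-r$,
\begin{equation}\label{eq:ruin}
\bP_y\big(S\text{ leaves }B(y,\delta N)\text{ before reaching }\{s\ge2r\}\big)\le C_\delta\,r/N.
\end{equation}
Indeed, we may assume that $s(y)<2r$ and that $r/N$ is small. Take a ball of radius $c_\delta N$ inside $ND$, tangent at the boundary point nearest to $y$. The concentric ball of radius $c_\delta N-2r$ lies in $\{s\ge2r\}$, and the gambler's ruin estimate in an annulus gives \eqref{eq:ruin}. In particular, $\bP_y(M<2r)\le Cr/N$.

\subsubsection{Penetration depth}

\begin{lemma}\label{lem:depth}
Fix $\theta>0$. For all $y\in\ZZ^d$ and $L\ge1$,
\begin{align}
\bE_y\big[e^{-\theta u\cp(A)};M\ge L\ell\big]&\le C_\theta\,\frac{\ell}{LN},\label{eq:deep}\\
v_\theta(y)&\le C_\theta\Psi(y),\qquad\text{where }\Psi(y):=\frac\ell N\cdot\frac{\ell+s^-(y)}{\ell+s^+(y)}.\label{eq:env}
\end{align}
Moreover, for each $\delta>0$, uniformly in $x\in D_N$,
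\begin{equation}\label{eq:loc}
\bE_x\big[e^{-\theta u\cp(A)};A\not\subset B(x,\delta N)\big]=o(\ell/N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_r$ be the first time at which the walk has moved by at least $r$. We first show that
\begin{equation}\label{eq:cross}
\bE_0\big[e^{-\theta u\cp(\cR_{\tau_r-1})}\big]\le C_\theta(\ell/r)^2\qquad(r\ge\ell).
\end{equation}
We may assume that $k=\lfloor r/20\ell\rfloor\ge1$. For $j\le k$, let $K_j$ be the range from time $\tau_{10j\ell}$ until just before the walk has moved by a further $\ell$. These sets lie in $\cR_{\tau_r-1}$, and $\dist(K_i,K_j)\ge|i-j|\ell$. Their capacities are i.i.d., at most $C\ell^{d-2}$, and, by Theorem~\ref{th:input}, at least $c\Theta_\ell\geq c/u$ with probability at least $c$. The potential of $\sum_je_{K_j}$ is at most $1+C\sum_{j\le k}j^{2-d}\le C\log(2k)$ on $\bigcup K_j$, hence everywhere. By \eqref{eq:var},
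\[
\cp(\cR_{\tau_r-1})\ge\frac c{\log(2k)}\sum_{j\le k}\cp(K_j).
\]
So the left side of \eqref{eq:cross} is at most $e^{-c_\theta k/\log(2k)}$, which is enough.

On $\{r\le M<2r\}$, wait until the walk reaches depth $r$, and then until it has moved by $r$. Apart from its endpoint, this piece lies in $D_N$. The endpoint has $s\ge-1$, and from there the walk must avoid $\{s\ge2r\}$. By \eqref{eq:cross} and \eqref{eq:ruin},
\[
\bE_y\big[e^{-\theta u\cp(A)};r\le M<2r\big]\le C_\theta(\ell/r)^2\,r/N.
\]
Summing over $r=2^iL\ell$ gives \eqref{eq:deep}.

If $s(y)\ge\ell$, then \eqref{eq:env} follows from \eqref{eq:deep} with $L=s(y)/\ell$. Otherwise, combine \eqref{eq:deep} for $L=1$ with $\bP_y(M<\ell)\le C(\ell+s^-(y))/N$.

Finally, suppose $M<2L\ell$ and $A\not\subset B(x,\delta N)$. Then the walk leaves $B(x,\delta N)$, afterwards visits $D_N$, and never reaches depth $2L\ell$. Two applications of \eqref{eq:ruin} bound this probability by $C_\delta(L\ell/N)^2$. Add \eqref{eq:deep}, and let $N\to\infty$ and then $L\to\infty$ to get \eqref{eq:loc}.
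\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(i)--(iii) in case (c)]
Let $Q=B(z,r)$ with $2\le r\le\ell$. Split the trajectory at its first entrance in $Q$. The capacity of $A$ is at least the average of the capacities of its past and future parts. So, by \eqref{eq:sub},
\[
\mu_\theta(Q)\le\sum_{x\in Q}\bE_x\big[e^{-\theta u\cp(A)/2};\widetilde H_Q=\infty\big]\;\bE_x\big[\cp(\cR_\infty\cap Q)\,e^{-\theta u\cp(A)/2}\big].
\]
Note that $\Psi(y)\le\Psi(z)(1+|y-z|/\ell)^2$.

In the first factor, apply the Markov property and \eqref{eq:env} at the exit time of $B(z,2r)$. The probability of exiting this ball before returning to $Q$ is at most $Ce_Q(x)$, because the walk then escapes with probability at least $c$. So the first factor is at most $C_\theta e_Q(x)\Psi(z)$.

In the second factor, insert \eqref{eq:cover}, and apply the Markov property and \eqref{eq:env} at time $T_k+r^2$. By Lemma~\ref{lem:mom} and the Cauchy--Schwarz inequality, this factor is at most
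\[
C_\theta\Psi(z)\,\bE_0\big[\cp(\cR_{r^2})(2+|S_{r^2}|/\ell)^2\big]\le C_\theta\Theta_r\Psi(z).
\]
Thus
\begin{equation}\label{eq:box}
\mu_\theta(B(z,r))\le C_\theta\,r^{d-2}\Theta_r\Psi(z)^2\qquad(2\le r\le\ell).
\end{equation}
If the ball meets $D_N$, then $\Psi(z)\le2\ell/N$. Since $\Theta_r\le C\Theta_\ell\,r/\ell$, we get (i) for $r\le\ell$.

For $r>\ell$, cover $B(z,r)\cap D_N$ by balls of radius $\ell$ with $\ell$-separated centres in that set. By smoothness, at most $C(r/\ell)^{d-1}2^i$ centres have depth at most $2^i\ell$. Then \eqref{eq:box} gives
\[
\mu_\theta(B(z,r))\le C_\theta\sum_{i\ge0}(r/\ell)^{d-1}2^i\,\ell^{d-2}\Theta_\ell(\ell/N)^24^{-i}\le C_\theta\kappa r^{d-1}/N.
\]

Next, $\cp(A)e^{-u\cp(A)/4}\le4\Theta_\ell$. So the integral in (ii) is at most $4\Theta_\ell\|\mu_{1/4}\|$, and (ii) follows from (i). The same inequality and \eqref{eq:loc} give
\[
\int\cp(A)\ind_{\{\operatorname{diam}A>2\delta N\}}\,d\rho_{1/2}=o(\kappa N^{d-2}).
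\]
Hence in (iii) we may assume that both diameters are at most $2\delta N$. Then $A'\subset B(y,5\delta N)$ for any $y\in A$. By (i), the integral over $w'$ is at most $C\delta^{d-1}\kappa N^{d-2}$, which proves (iii).
\end{proof}

Suppose for a moment that $\inf u_N>0$, so that $\ell\asymp1$. The event $\{A=\{x\}\}$ has $\bP_x$-probability $e_{D_N}(x)$, and $e_{D_N}$ is carried by at most $CN^{d-1}$ points. So both $\|\mu_1\|$ and the sum in \eqref{eq:mean} are at least $c\sum_xe_{D_N}(x)^2\ge cN^{d-3}$. Together with \eqref{eq:env}, this proves (iv) and the estimate of the mean in this case.

\subsubsection{The half-space limit}

From now on $u\to0$, so that $\ell\to\infty$ and $u\Theta_\ell=1$ for large $N$.

\begin{lemma}\label{lem:half}
We have $\beta<\infty$. If $x_N$ lies in the support of $e_{D_N}$ and $x_N/N\to\xi\in\partial D$, then
\[
\frac N\ell\,v_1(x_N)\longrightarrow\beta|\nabla h|(\xi).
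\]
\end{lemma}

\begin{proof}
Let $q(y)=\bP_y(H_{D_N}=\infty)$. Then, uniformly outside $D_N$,
\begin{equation}\label{eq:q}
q(y)=h(y/N)+O(1/N).
\end{equation}
To see this, recall that $h$ is smooth up to the boundary outside $D$. Extend it from there to a smooth function $\tilde h$ on $\RR^d$. By Taylor's formula, the discrete Laplacian of $\tilde h(\cdot/N)$ at $z\notin D_N$ is $O(N^{-3}(1+|z|/N)^{-d-1})$. Summed against $g$, this gives $O(1/N)$. Also $\tilde h(\cdot/N)$ is $O(1/N)$ at the entrance point in $D_N$ and tends to $1$ at infinity. Optional stopping now gives \eqref{eq:q}.

Let $\sigma_1$ be the hitting time of $\{s\le-\ell\}$. Let $\sigma_{j+1}$ be its hitting time after the first return to $D_N$ following $\sigma_j$. Let $J$ be the number of these times that are finite. Then
\begin{equation}\label{eq:cycle}
\bE_{x_N}\big[e^{-u\cp(A)};J=j\big]=\bE_{x_N}\big[e^{-u\cp(\cR_{\sigma_j}\cap D_N)}q(S_{\sigma_j});\sigma_j<\infty\big].
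\end{equation}
Centre at $x_N$ and rescale by $\ell$. The function $s/\ell$ converges locally uniformly to the signed distance to a half-space, which by rotation invariance of $W$ we identify with $\mathbb H$. One-dimensional Brownian motion is recurrent and immediately crosses any level it hits. So $\sigma_j/\ell^2\to\hat\sigma_j<\infty$ under the coupling of Lemma~\ref{lem:inv}. By \eqref{eq:q}, $\frac N\ell q(S_{\sigma_j})$ is bounded and tends to $|\nabla h|(\xi)$. By Lemma~\ref{lem:inv} with $r=\ell$, the quantity \eqref{eq:cycle} multiplied by $N/\ell$ tends to $b_j|\nabla h|(\xi)$, where
\[
b_j=\bE_0\big[e^{-\Cp(W[0,\hat\sigma_j]\cap\mathbb H)}\big]\quad(d=3),\qquad b_j=\bE_0\big[e^{-\gamma\int_0^{\hat\sigma_j}\ind_{\mathbb H}(W_t)dt}\big]\quad(d\ge4).
\]

It remains to control large $j$. Fix $L\ge1$. For large $N$ and from any point of $D_N$, the walk reaches depth $L\ell$ before $\{s\le-\ell\}$ with probability at least $c_L>0$, by Donsker's theorem. Hence $\bP_{x_N}(M<L\ell,\,J=j)\le C(1-c_L)^j\ell/N$. With \eqref{eq:deep}, this gives
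\[
\frac N\ell\,\bE_{x_N}\big[e^{-u\cp(A)};J>j_0\big]\le\frac CL+\frac C{c_L}(1-c_L)^{j_0}.
\]
So we may sum over $j$, and the limit is $|\nabla h|(\xi)\sum_jb_j$. Applying \eqref{eq:env} at a point where $|\nabla h|>0$ shows that the series is finite.

For $d=3$ the series is $\beta$ by definition. For $d\ge4$, the strong Markov property gives $b_j=b_1^j$. The bounded solution of $\frac1{2d}f''=\gamma\ind_{[0,\infty)}f$ on $[-1,\infty)$ with $f(0)=1$ is $e^{-x/\beta}$ for $x\ge0$ and $1-x/\beta$ for $x\le0$. By the Feynman--Kac formula, $b_1=f(0)/f(-1)=\beta/(1+\beta)$. Hence $\sum_jb_j=\beta$.
\end{proof}

Lemma~\ref{lem:half}, \eqref{eq:mean} and \eqref{eq:eq} give the asymptotics of the mean in (c). To prove (iv), apply the lemma to the intensity $\theta u$. Since $\ell(\theta u)/\ell(u)\to\theta^{-\zeta}$,
\[
\frac N\ell\,v_\theta(x_N)\longrightarrow\theta^{-\zeta}\beta|\nabla h|(\xi)\qquad\text{for all }\theta>0.
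\]
These functions of $\theta$ are convex, so their derivatives at $\theta=1$ converge:
\[
\kappa^{-1}\bE_{x_N}\big[\cp(A)e^{-u\cp(A)}\big]\longrightarrow\zeta\beta|\nabla h|(\xi).
\]
For continuous $f$, the localization estimate \eqref{eq:loc} lets us replace $f(\cdot/N)$ on $A$ by its value at the entrance point:
\[
\langle\mu_1,f(\cdot/N)\rangle=\sum_xe_{D_N}(x)f(x/N)\,\bE_x\big[\cp(A)e^{-u\cp(A)}\big]+o(\kappa N^{d-2}).
\]
Now \eqref{eq:eq} gives the convergence in (iv). The limit is nonzero because $e_D$ is $\frac1{2d}|\nabla h|$ times surface measure. This completes the proofs of Proposition~\ref{prop:key} and Theorem~\ref{th:range}(c). \qed

\subsection{Few trajectories, and the window in dimension three}

Let $uN^{d-2}\to b<\infty$. The set $\sI(u)\cap D_N$ is the union of the traces $A_i$ of a Poisson number of independent walks with initial law $e_{D_N}/\cp(D_N)$. The mean of this number tends to $b\Cp(D)$. For $d=3$, Theorem~\ref{th:range}(a) follows from \eqref{eq:eq} and Lemma~\ref{lem:inv}(ii). For $d\ge4$,
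\[
0\le\sum_i\cp(A_i)-F_N\le\sum_{i<j}\chi(A_i,A_j).
\]
By \eqref{eq:apart} and Lemmas~\ref{lem:chi} and~\ref{lem:mom}, the right side is of order at most $\Theta_N^2N^{2-d}=o(\Theta_N)$ in probability. So Lemma~\ref{lem:inv}(i) gives the result.

For $d=3$ this also proves the convergence in Theorem~\ref{th:window}(ii), and only the properties of $X_a$ remain. Since $\Cp(\Int D)=\Cp(D)$, each $W^i$ almost surely enters $\Int D$. A Brownian segment in $\RR^3$ has positive capacity, so $X_a=0$ exactly when $\mathcal N_a=0$. Next,
\[
\Cp(D)-\Cp(\mathscr W_a)=\int\bP_x(W\text{ never hits }\mathscr W_a)\,e_D(dx).
\]
The measure $e_D$ is carried by $\partial D$ and does not charge $\mathscr W_a\cap\partial D$, which is polar by Lemma~\ref{lem:inv}. The compact set $\mathscr W_a$ has zero $\mathcal H^2$-measure \cite[Chapter 4]{MP}, so its complement is connected. The integrand is therefore positive $e_D$-almost everywhere, and $X_a<1$. \qed

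\section{Constrained random walk: proof of Theorem~\ref{th:walk}}

\subsection{Preliminaries on confining probabilities}

Write $t=t_N$, and let $P_N$ be the transition matrix of the walk killed outside $D_N$. For bounded continuous $f$, let $\lambda_N(f)$ be the top eigenvalue, which is also the $\ell^2$ operator norm, of
\[
e^{f(\cdot/N)/2N^2}P_N\,e^{f(\cdot/N)/2N^2}.
\]
Put $\lambda_N=\lambda_N(0)$, and let $\Phi_N\ge0$ be an associated eigenvector with $\sum\Phi_N^2=N^d$. The usual convergence of finite difference eigenvalues gives
\begin{equation}\label{eq:spec}
N^2\log\lambda_N(f)\longrightarrow\Lambda(f):=\sup\Big\{\int fv^2-\frac1{2d}\int|\nabla v|^2:\ v\in H^1_0(\Omega),\ \int v^2=1\Big\},
\end{equation}
and $\Phi_N(N\cdot)\to\varphi$ in $L^2$. Indeed, test functions in $C_c^\infty(\Omega)$ give the lower bound. For the upper bound, interpolations of the eigenvectors are bounded in $H^1(\RR^d)$. Their limit points vanish outside $D$, so they lie in $H_0^1(\Omega)$ because $\Omega$ is Lipschitz. The maximizer for $f=0$ is unique up to sign, which identifies the limit of $\Phi_N$.

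\begin{lemma}\label{lem:conf}
Let $N$ be large, and consider time intervals in $[0,t]$ of length at most $2N^2$.
\begin{enumerate}
\item[(i)] If $Z\ge0$ is a function of the path on one such interval, then $\bQ[Z]\le C\max_{x\in D_N}\bE_x[Z]$. On the right, $Z$ is evaluated on a free walk started at $x$.
\item[(ii)] If $Z\ge0$ is a function of the paths on two such intervals separated by at least $N^2$, then $\bQ[Z]\le CN^{-d}\max_{x\in D_N}\sum_y\bE_x\otimes\bE_y[Z]$.
\item[(iii)] If $t/N^2\to\infty$, then $t^{-1}\sum_{n<t}\delta_{S_n/N}\to\varphi^2dx$ weakly, in $\bQ$-probability.
\end{enumerate}
\end{lemma}

\begin{proof}
After at least $N^2/3$ steps, the law of the free walk has $\ell^2$ norm at most $CN^{-d/2}$. Also $\lambda_N(f)^{N^2}\asymp1$ by \eqref{eq:spec}. The Cauchy--Schwarz inequality then gives
\begin{align}
\bE_x\Big[e^{N^{-2}\sum_{k<n}f(S_k/N)};\cR_n\subset D_N\Big]&\le C_f\lambda_N(f)^n\qquad(n\ge0),\label{eq:up}\\
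P_N^n(x,y)&\le CN^{-d}\lambda_N^n\qquad(n\ge N^2).\notag
\end{align}
In the same way, $\Phi_N=\lambda_N^{-N^2}P_N^{N^2}\Phi_N\le C$. In particular $\varphi$ is bounded.

The killed Green function satisfies $g_{D_N}(0,y)\ge cN^{2-d}$ for $|y|\le cN$. Since $\Phi_N(N\cdot)\to\varphi>0$, we get $\Phi_N(0)=(1-\lambda_N)\,g_{D_N}\Phi_N(0)\ge c$. Therefore
\begin{equation}\label{eq:low}
\bP_0(\cR_t\subset D_N)\ge P_N^t\Phi_N(0)/\max\Phi_N\ge c\lambda_N^t.
\end{equation}
Parts (i) and (ii) follow from these bounds and the Markov property at the ends of the intervals.

For (iii), we use the exponential Chebyshev inequality, as in Donsker--Varadhan theory. By \eqref{eq:spec}--\eqref{eq:low}, for $\theta,\eps>0$,
\[
\bQ\Big(\frac1t\sum_{n<t}f(S_n/N)\ge\int f\varphi^2+\eps\Big)\le C\exp\Big(\frac t{N^2}\Big[\Lambda(\theta f)-\Lambda(0)-\theta\!\int f\varphi^2-\theta\eps+o(1)\Big]\Big).
\]
The principal eigenvalue is simple, so $\Lambda(\theta f)=\Lambda(0)+\theta\int f\varphi^2+o(\theta)$. The bracket is thus negative for small $\theta$. The same argument applies to $-f$.
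\end{proof}

\subsection{Outside the window}

Let $a=0$. If $t\ge N^2$, subadditivity and Lemmas~\ref{lem:conf}(i) and~\ref{lem:mom} give $\bQ[\cp(\cR_t)]\le Ct\Theta_N/N^2=o(N^{d-2})$. If $t<N^2$, they give the bound $C\Theta_{2\vee\sqrt t}$. This is again $o(N^{d-2})$, because $t=o(N^2)$ when $d=3$.

Let $a=\infty$, so that $t/N^2\to\infty$. For $f\ge0$ continuous with compact support in $\Omega$, consider the following measure on $\cR_t$:
\[
m=\frac{N^{d-2}}t\sum_{n<t}f(S_n/N)\,\delta_{S_n}.
\]
By Lemma~\ref{lem:conf}(iii), $N^{2-d}\|m\|\to\int f\varphi^2$ in probability, and $N^{2-d}\langle m,g^>m\rangle$ converges in probability to a limit that is at most $\cE(f\varphi^2dx)$. We have $\bE_0g(S_k)\le C(1+k)^{1-d/2}$, and the sum of these bounds over $k\le N^2$ is at most $CN^2/\Theta_N$. Also $\sum_zg^<(z)\le C\eta^2N^2$. Apply Lemma~\ref{lem:conf}(i) to pairs of times at most $N^2$ apart, and (ii) to the other pairs. This gives
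\[
N^{2-d}\,\bQ\big[\langle m,g^<m\rangle\big]\le C_f\Big(\frac{N^d}{t\Theta_N}+\eta^2\Big).
\]
Let $N\to\infty$ and then $\eta\to0$ in \eqref{eq:var}. For each $\eps>0$, with probability tending to one,
\[
N^{2-d}\cp(\cR_t)\ge2\int f\varphi^2-\cE(f\varphi^2dx)-\eps.
\]
Choose $f\varphi^2$ to be mollified equilibrium measures of compact sets exhausting $\Omega$. The right side then approaches $\Cp(\Omega)-\eps=\Cp(D)-\eps$. This proves (i).

\subsection{Inside the window}\label{sec:walkwindow}

If $d=3$, then $t/N^2\to a$. Since $\Omega$ is Lipschitz, Brownian motion enters $D^c$ immediately on hitting $\partial D$. So, under the coupling of Lemma~\ref{lem:inv}, the indicator of $\{\cR_t\subset D_N\}$ converges almost surely to that of $\{W[0,a]\subset D\}$. This event has positive probability, and Lemma~\ref{lem:inv}(ii) with $U=\RR^3$ proves (iii).

Now let $d\ge4$, and put $V=\gamma a\varphi^2$. Let $k=\lfloor t/N^2\rfloor$, so that $k\sim aN^{d-2}/\Theta_N\to\infty$. Consider the blocks $K_i=\cR[(i-1)N^2,iN^2]$, $i\le k$, with equilibrium measures $e_i$ and union $K$. The rest of the range has expected capacity $O(\Theta_N)=o(N^{d-2})$, so it suffices to study $\cp(K)$.

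By Lemmas~\ref{lem:inv}(i) and~\ref{lem:mom}, for bounded continuous $f$,
\[
\bE_x\Big|\Theta_N^{-1}\langle e_{\cR_{N^2}},f(\cdot/N)\rangle-\gamma N^{-2}\sum_{n<N^2}f(S_n/N)\Big|\longrightarrow0.
\]
By compactness, this is uniform in $x\in D_N$. Lemma~\ref{lem:conf}(i) and (iii) then give
\begin{equation}\label{eq:charge}
N^{2-d}\sum_i\sum_xe_i(x)\delta_{x/N}\longrightarrow V\,dx\quad\text{weakly, in }\bQ\text{-probability}.
\end{equation}

Write $\psi=\psi_V(\cdot/N)$, and take the trial measure $m=\sum_i\psi e_i$. Since $\psi_V$ is continuous, $N^{2-d}\|m\|\to\Gamma(V)$ in probability. By \eqref{eq:sub},
\begin{equation}\label{eq:trial}
\big|\cp(K)-\|m\|\big|=|\langle e_K,1-gm\rangle|\le\sum_i\langle e_i,|1-gm|\rangle.
\end{equation}
On $K_i$, decompose
\[
1-gm=\big(1-\psi-g^>m\big)+\big(\psi-g^<(\psi e_i)\big)-\sum_{j\ne i}g^<(\psi e_j).
\]
We bound the contribution of each term to \eqref{eq:trial}.

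For the first term, \eqref{eq:charge} and equicontinuity show that $g^>m-G^>(V\psi_V)(\cdot/N)\to0$ uniformly on $D_N$, in probability. Moreover $1-\psi_V-G^>(V\psi_V)=(G-G^>)(V\psi_V)=O(\eta^2)$. So this term contributes at most $C\eta^2N^{d-2}$ with probability tending to one.

For the second term, let $\operatorname{osc}(\eta)$ be the modulus of continuity of $\psi_V$ on $D$. Since $ge_i=1$ on $K_i$, this term is at most $\operatorname{osc}(\eta)+C_\eta N^{2-d}\cp(K_i)$ in absolute value. By Lemmas~\ref{lem:conf}(i) and~\ref{lem:mom}, its expected contribution is at most $C\operatorname{osc}(\eta)N^{d-2}+C_\eta\Theta_N$.

For the third term, first take adjacent blocks. Lemmas~\ref{lem:chi} and~\ref{lem:conf}(i) and Theorem~\ref{th:input} give
\[
\bQ\big[\langle e_i,ge_{i+1}\rangle\big]\le C\big(2\,\bE_0\cp(\cR_{N^2})-\bE_0\cp(\cR_{2N^2})\big)=o(\Theta_N).
\]
For $|i-j|\ge2$, note that $\sum_y\bE_y[e_{\cR_{N^2}}(z)]=\bE_0\cp(\cR_{N^2})$ for every $z$, by translation invariance. So Lemma~\ref{lem:conf}(ii) gives
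\[
\bQ\big[\langle e_i,g^<e_j\rangle\big]\le CN^{-d}\Theta_N^2\sum_zg^<(z)\le C\eta^2\Theta_N^2N^{2-d}.
\]
After summing over $i$ and $j$, the expected contribution is at most $(C\eta^2+o(1))N^{d-2}$.

Let $N\to\infty$ and then $\eta\to0$ in \eqref{eq:trial}. We obtain $N^{2-d}\cp(K)\to\Gamma(V)$ in probability, which proves (ii). \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
It suffices to work on the event $\{T<t_0\}$ for a fixed integer $t_0$. For dyadic $\eps>0$ and $i\le t_0/\eps$, let
\[
K_i=\cR[(i-1)\eps r^2,i\eps r^2],\qquad W_{(i)}=W[(i-1)\eps,i\eps],\qquad K=\bigcup_iK_i.
\]
Let $\mathcal J^-$ be the set of $i$ with $i\eps<T$ and $W_{(i)}\subset\Int U$. Let $\mathcal J^+$ be the set of $i$ with $(i-1)\eps\le T$ and $W_{(i)}\cap U\ne\varnothing$. For large $r$,
\[
\bigcup_{i\in\mathcal J^-}K_i\subset A_r\subset\bigcup_{i\in\mathcal J^+}K_i.
\]

(i) Put $\Delta=\sum_ie_{K_i}-e_K\ge0$. By Theorem~\ref{th:input}, $\cp(K_i)/\Theta_r\to\gamma\eps$ and $\cp(K)/\Theta_r\to\gamma t_0$. So $\|\Delta\|=o(\Theta_r)$ in probability. Now
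\[
e_{A_r}\ge e_K\ind_{A_r}\ge\sum_{\mathcal J^-}e_{K_i}-\Delta,\qquad\|e_{A_r}\|\le\sum_{\mathcal J^+}\cp(K_i).
\]
Therefore
\[
\Big\|e_{A_r}-\sum_{\mathcal J^-}e_{K_i}\Big\|\le\sum_{\mathcal J^+\setminus\mathcal J^-}\cp(K_i)+2\|\Delta\|.
\]
The set of times at which $W\in\partial U$ is closed and almost surely Lebesgue-null, so $\eps|\mathcal J^+\setminus\mathcal J^-|\to0$ as $\eps\to0$. Up to an error controlled by the oscillation of $f$ on the blocks, $\Theta_r^{-1}\sum_{\mathcal J^-}\langle e_{K_i},f(\cdot/r)\rangle$ converges to a Riemann sum for the stated integral. This proves (i).

(ii) We first show that $W[0,\infty)\cap\partial U$ is polar. Let $E\subset\partial U$ be compact with $W_0\notin E$. Cover $E$ by balls of arbitrarily small radii $r_j$ with $\sum r_j^2\le C$. Each ball is hit with probability at most $Cr_j$. By Fatou's lemma, $\mathcal H^1(W[0,\infty)\cap E)<\infty$ almost surely. Such a set has zero Newtonian capacity in $\RR^3$ \cite[Theorem 8.7]{Mat}, and countably many sets $E$ cover $\partial U\setminus\{W_0\}$.

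Every neighbourhood of $W[0,T]\cap U$ eventually contains $A_r/r$. By \eqref{eq:blow} and outer regularity of $\Cp$,
\[
\limsup r^{-1}\cp(A_r)\le\Cp(W[0,T]\cap U).
\]
Likewise $\limsup r^{-1}\cp(K_i)\le\Cp(W_{(i)})$ almost surely. By Theorem~\ref{th:input}, $r^{-1}\cp(K_i)$ also converges in law to $\Cp(W_{(i)})$. These two facts force convergence in probability. Passing to a subsequence, we may assume that it is almost sure for all $i$ and $\eps$.

Let $K_i'$ be the blow-up of the closed $\eta$-neighbourhood of $W_{(i)}$, so that $K_i\subset K_i'$ for large $r$. A trajectory that meets $\bigcup K_i'$ but not $\bigcup K_i$ meets some $K_i'$ but not $K_i$. Hence
\[
\cp\Big(\bigcup_{\mathcal J^-}K_i\Big)\ge\cp\Big(\bigcup_{\mathcal J^-}K_i'\Big)-\sum_{\mathcal J^-}\big(\cp(K_i')-\cp(K_i)\big).
\]
Use \eqref{eq:blow} and let $\eta\to0$. This gives $\liminf r^{-1}\cp(A_r)\ge\Cp(\bigcup_{\mathcal J^-}W_{(i)})$. As $\eps\to0$, this union increases to $W[0,T)\cap\Int U$, which differs from $W[0,T]\cap U$ by a polar set. This proves (ii). For several walks, use the blocks of all of them.

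Finally, suppose $U$ is compact. The probability that the walk visits $U_r$ after time $t_0r^2$ tends to $0$ as $t_0\to\infty$, uniformly in $r$, and similarly for $W$. This allows $T_r=T=\infty$.
\end{proof}

\paragraph*{A regular set for which the ratio does not converge.}
Let $d\ge4$ and $u_N=a/\Theta_N$, and let $\Sigma$ be a closed spherical shell surrounding $[0,1]^d$. Start from $E_0=[\frac14,\frac34]$ and $M_0=1$. At step $j\ge1$, choose a prime $N_j>M_{j-1}$. Obtain $E_j$ from $E_{j-1}$ by removing open intervals around the points of $N_j^{-1}\ZZ$. Take these intervals so short that they remove a length less than $2^{-j-2}$, and remove no point of $M_i^{-1}\ZZ$ with $i<j$. Then choose $M_j>N_j$ so large that, for the admissible set $\Sigma\cup(E_j)^d$, the mean $\EE\varsigma_{M_j}$ is within $1/j$ of its limit.

The set $E=\bigcap_jE_j$ has positive measure. The compact set $D=\Sigma\cup E^d$ is regular, since $\Cp(D)=\Cp(\Int\Sigma)$. Its blow-up is that of $\Sigma$ at scale $N_j$, and that of $\Sigma\cup(E_j)^d$ at scale $M_j$. So $\EE\varsigma_{N_j}\to\Gamma(\gamma a\ind_\Sigma)/\Cp(\Sigma)$, whereas $\liminf_j\EE\varsigma_{M_j}\ge\Gamma(\gamma a\ind_D)/\Cp(\Sigma)$. The second number is strictly larger. Indeed, $\Gamma(V)=\int(1-\psi_V)\,de_B$ for any ball $B$ containing the support of $V$, and this is strictly increasing in $V$.

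\end{document}
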